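\documentclass[nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\begin{document}

\title{Spectrum-independent mass bounds on the vector resonances of a composite Higgs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a composite Higgs doublet accompanied by any number of heavy vector triplets, described by hidden local $SU(2)$ symmetries that are linked in an arbitrary way. We prove a tree level inequality that bounds the product of the $S$ parameter and the deviation of the $hWW$ coupling from below by a positive sum over the resonances. It is optimal for every spectrum, and it shows that heavier states cannot hide a resonance that couples strongly to the Higgs. For a single triplet we also obtain $T$ and $S$ at one loop in closed form. Using the 2026 electroweak data, and assuming no other new contributions, we find two limits at 95\% C.L.
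(i) A single triplet must be heavier than $4.1$ TeV for a mixing $\tan\vartheta=0.3$ with the weak bosons, and heavier than $5.1$ - $6.2$ TeV in our benchmarks with $\tan\vartheta=0.1$. This closes the window $2.1$ - $3$ TeV proposed for this model, and at strong coupling it exceeds the LHC limits.
(ii) For any number of triplets and $\tan\vartheta\le0.3$, the lightest one obeys $M\gtrsim2.2\,|g_H-g_F|^{1/2}$ TeV whenever its couplings to the Higgs and to the fermions satisfy $|g_H-g_F|\ge2$.
\end{abstract}

\maketitle

\section{Introduction.}

If the Higgs boson is a bound state, the dynamics that binds it should also produce spin-1 resonances, and these should couple to it strongly \cite{review}. C\'arcamo Hern\'andez, D\'iaz S\'aez, Dib and Zerwekh tested this idea in a model with one doublet and one vector triplet \cite{source}. They found that masses $M_\rho=2.1$ - $3$ TeV and mixings $\tan\vartheta\sim0.1$ - $0.3$ were allowed. Their precision analysis left out the tree level $S$ parameter, which is in fact the largest contribution to $S$ in that region.

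Direct searches have since advanced. In the strongly coupled benchmark of Ref.~\cite{HVT}, which corresponds to $\tan\vartheta\simeq0.22$, ATLAS excludes masses below $4.4$ TeV \cite{ATLAS} and CMS below $4.8$ TeV \cite{CMS}. These limits weaken as the coupling to the Higgs grows, because the resonance decouples from the quarks and becomes broad. They also weaken when new decay channels open \cite{Vignaroli}. For a triplet that does not couple to fermions they reach only $2.0$ TeV \cite{CMS}.

Indirect limits do not depend on the decay modes, but they do depend on the rest of the spectrum. The usual bound of $2.5$ - $3$ TeV from $S$ refers to minimal models \cite{Vignaroli}. For a linear chain of gauge groups, or one extra dimension, $S$ is positive and is tied to the resonance masses \cite{positive}. With links between distant sites it can be much smaller than the lightest mass suggests \cite{nonminimal}. The logarithms induced by a modified Higgs coupling \cite{BBRV,OR} and the one loop effects of the lowest resonances in $SO(5)/SO(4)$ models \cite{CS} are known. Recent fits treat the Standard Model (SM) running in detail \cite{Stefanek,fits}, but they fix the operator coefficients by power counting or by a chosen set of resonances.

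Our aim is a bound on the mass of a resonance that involves only its own couplings, whatever other triplets are present. It follows from Eq.~(\ref{main}), which to our knowledge is new. We also redo the precision analysis of the model of Ref.~\cite{source}, including all one loop terms of first order in the strong coupling squared.

The paper is arranged as follows. Section \ref{model} defines the theory. Section \ref{ineq} proves the inequality and its optimality, and extends it to a Goldstone Higgs. Section \ref{loop} contains the one loop calculation. The mass limits are derived in Section \ref{data} and compared with the LHC searches in Section \ref{LHC}. We conclude in Section \ref{concl}.

\section{Lagrangian for a Higgs doublet and any number of vector triplets.}
\label{model}

We take the gauge group $SU(2)_1\times\dots\times SU(2)_N\times U(1)_Y$. The left handed fermions are doublets of $SU(2)_1$ and the Higgs field $\Phi$ is a doublet of $SU(2)_2$. Any two sites may be joined by a non-linear link field $\Sigma_{ij}$. With the couplings absorbed in the gauge fields, the bosonic Lagrangian is
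\begin{equation}
\mathcal L=-\sum_i\frac{(F^{(i)a}_{\mu\nu})^2}{4g_i^2}-\frac{B_{\mu\nu}^2}{4g'^2}
+\sum_{\rm links}\Big(k_{ij}+\frac{\beta_{ij}}2\Phi^\dagger\Phi\Big)\,{\rm Tr}\,|D_\mu\Sigma_{ij}|^2+|D_\mu\Phi|^2-\mathcal V(\Phi).
\label{lag}
\end{equation}
We assume that the network is connected and that $k_{ij}=k_{ji}>0$ on every link, and we set $k_{ij}=0$ otherwise. This class includes deconstructed extra dimensions of any shape and warping. The model of Ref.~\cite{source} is the case $N=2$, with $k_{12}=f_\Sigma^2/2$ and $\beta_{12}=\beta=2$.

In the unitary gauge each link gives a mass term $\frac12k_{ij}(A^{(i)a}_\mu-A^{(j)a}_\mu)^2$. Define $(Qu)_i=\sum_jk_{ij}(u_i-u_j)$. Before electroweak symmetry breaking, the masses and wave functions of the triplets satisfy
\begin{equation}
(Q\psi_n)_i=\frac{M_n^2}{g_i^2}\,\psi_n(i),\qquad
\sum_i\frac{\psi_n(i)\psi_m(i)}{g_i^2}=\delta_{nm}.
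\label{eigen}
\end{equation}
The zero mode is the SM triplet, with $\psi_0=g$ and $1/g^2=\sum_i1/g_i^2$. Sums over $n$ will run over the heavy modes only, with $M_1$ the lowest mass. Their couplings to the fermion and Higgs currents, and the difference of the two, are
\begin{equation}
g_{Fn}=\psi_n(1),\qquad g_{Hn}=\psi_n(2),\qquad \Delta_n=g_{Hn}-g_{Fn}.
\end{equation}
We define the mixing angle by $\cos\vartheta=g/g_1$. Completeness of the modes gives
\begin{equation}
\sum_ng_{Fn}^2=g_1^2-g^2=g^2\tan^2\vartheta .
\label{complete}
\end{equation}
For $N=2$ one has $g_H=g\cot\vartheta$ and $g_F=-g\tan\vartheta$.

\section{Constraint on the $S$ parameter from the Higgs couplings}
\label{ineq}

We integrate out, at tree level, all the $SU(2)$ fields except $W\equiv A^{(1)}$. At zero momentum this is the problem of an electric circuit with conductances $k_{ij}$, as in Higgsless models \cite{moose}. Let $u$ be the potential produced by a unit current from site 2 to site 1:
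\begin{equation}
(Qu)_i=\delta_{i2}-\delta_{i1},\qquad u_1=0,\qquad
R\equiv u_2=\sum_{i<j}k_{ij}(u_i-u_j)^2>0 .
\label{u}
\end{equation}

The Higgs expectation value $v_0$ adds a conductance $v_0^2/4$ in series, so the Fermi scale $v=246$ GeV obeys $4/v^2=4/v_0^2+R$. We work to first order in $x\equiv v^2R/4$ and in $M_W^2/M_n^2$. The $hWW$ coupling relative to the SM is $\kappa_V=dv/dv_0$, which gives
\begin{equation}
1-\kappa_V^2=3x=\tfrac34v^2R .
\label{kappa}
\end{equation}
The couplings $\beta_{ij}$ enter here only at order $x^2$.

The neutral fields take the values $A^{(i)3}=(1-y_i)W^3+y_iB$, with $y_i=v^2u_i/4$. Inserting them in the kinetic terms gives the action at order $p^2$. Its $W^3B$ term yields $S=16\pi\sum_iy_i(1-y_i)/g_i^2$ \cite{PT,moose}. The only other oblique parameter generated at this order is the $W$ parameter of Ref.~\cite{BPRS}, which is read from the propagator $g^2/p^2+\sum_ng_{Fn}^2/(p^2+M_n^2)$ of $A^{(1)}$. We multiply it by $16\pi/g^2$, to normalize it like $S$, and call it $w$. Then
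\begin{equation}
S_{\rm tree}=\frac{4\pi v^2}{g^2}\,\bar u,\qquad
\bar u\equiv g^2\sum_i\frac{u_i}{g_i^2},\qquad
w=\frac{4\pi v^2}{g^2}\sum_n\frac{g_{Fn}^2}{M_n^2}.
\label{Stree}
\end{equation}

Projecting Eq.~(\ref{u}) on the modes gives $u_i=\bar u+\sum_n\psi_n(i)\Delta_n/M_n^2$. From $u_1=0$, $u_2=R$ and orthonormality we get
\begin{equation}
\bar u=-\sum_n\frac{g_{Fn}\Delta_n}{M_n^2},\qquad
R=\sum_n\frac{\Delta_n^2}{M_n^2},\qquad
\sum_i\frac{u_i^2}{g_i^2}=\frac{\bar u^2}{g^2}+\sum_n\frac{\Delta_n^2}{M_n^4}.
\label{sums}
\end{equation}
The first relation displays the difficulty. The contributions of different resonances to $S$ can have either sign, and a resonance with $g_{Fn}=0$ does not contribute at all. The third relation, however, can be rewritten as
\begin{equation}
\frac{\bar u\,(R-\bar u)}{g^2}=\sum_n\frac{\Delta_n^2}{M_n^4}+\sum_i\frac{u_i\,(R-u_i)}{g_i^2}.
\label{rule}
\end{equation}
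At every site other than 1 and 2, Eq.~(\ref{u}) says that $u_i$ is a weighted average of its neighbours. Since the network is connected, the extreme values of $u$ are attained at sites 1 and 2, so $0\le u_i\le R$. The last sum in Eq.~(\ref{rule}) is therefore non-negative. (This step is the variance bound of Ref.~\cite{BD}.) Using Eqs.~(\ref{kappa}) and (\ref{Stree}), we conclude that every network satisfies
\begin{equation}
\boxed{\;S_{\rm tree}\Big(1-\kappa_V^2-\frac{3g^2}{16\pi}S_{\rm tree}\Big)\ \ge\ 3\pi v^4\sum_n\frac{(g_{Hn}-g_{Fn})^2}{M_n^4}\;}
\label{main}
\end{equation}
Both factors on the left are positive, and no term on the right is negative. Given one resonance, the others can make $S$ small only by making the Higgs coupling deviate strongly from its SM value.

Equality holds exactly when every $u_i$ is $0$ or $R$, as happens for $N=2$. We now show that it can be reached for every spectrum. Start from any network and consider the Euclidean propagator of $A^{(2)}-A^{(1)}$,
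\begin{equation}
Z(z)=\sum_n\frac{\Delta_n^2}{z+M_n^2},\qquad z=p^2 .
\end{equation}
Since $Z'<0$, there is one simple zero $z=-\mu_j^2$ between consecutive poles, and $1/Z$ has a negative residue there. Hence $1/Z$ has the Foster form \cite{Foster}
\begin{equation}
\frac1{Z(z)}=\frac1R+Y(z),\qquad
Y(z)=zC_0+\sum_{j\ge1}\frac{zC_j\mu_j^2}{z+\mu_j^2},\qquad C_j>0 .
\end{equation}
Differentiating at $z=0$ gives $C\equiv\sum_{j\ge0}C_j=R^{-2}\sum_n\Delta_n^2/M_n^4$. By Eq.~(\ref{rule}), $g^2C\le1/4$, so there is an $\omega\in(0,\frac12]$ with $\omega(1-\omega)=g^2C$.

Now build a new network. Join sites 1 and 2 by a link $k=1/R$. Give site 1 the coupling $1/g_1^2=C_0/\omega$, and attach to it one extra site for each $j\ge1$, with inverse squared coupling $C_j/\omega$ and link $\mu_j^2C_j/\omega$. Do the same at site 2, with $\omega$ replaced by $1-\omega$. Eliminating the extra sites leaves the kernels $Y/\omega$ and $Y/(1-\omega)$ at sites 1 and 2, so the propagator of $A^{(2)}-A^{(1)}$ is again $Z$. The inverse squared couplings add up to $C/[\omega(1-\omega)]=1/g^2$.

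The new network thus has the same $g$, $\kappa_V$, $M_n$ and $\Delta_n^2$, if we sum $\Delta_n^2$ over degenerate states and disregard states with $\Delta_n=0$. All its potentials are $0$ or $R$, and $\bar u=\omega R\le R/2$. It therefore attains the lowest $S_{\rm tree}$ that Eq.~(\ref{main}) allows.

The argument also applies to a Goldstone Higgs \cite{review,discrete}. Let the sites and links carry $SO(5)$, with only $SO(4)$ gauged at site 2 and only the SM group at site 1. Put $z_i=u_i/R$. The mixing of the Goldstone matrix $\Pi$ with the vectors vanishes for $\Sigma_{ij}=\exp[i\sqrt2(z_j-z_i)\Pi/f]$. Canonical normalization requires $f^2=2/R$, so that $1-\kappa_V^2=v^2/f^2=v^2R/2$.

Each link supplies a fraction $Rk_{ij}(z_i-z_j)^2$ of the Higgs kinetic term, with the gauge field $(A^{(i)}+A^{(j)})/2$. The Higgs current therefore couples to $\sum_ip_iA^{(i)}$, where
\begin{equation}
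p_i=\frac R2\sum_jk_{ij}(z_i-z_j)^2,\qquad \sum_ip_i=1,\qquad g_{Hn}=\sum_ip_i\psi_n(i).
\end{equation}
For any $\phi$ one has $(Q\phi^2)_i=2\phi_i(Q\phi)_i-\sum_jk_{ij}(\phi_i-\phi_j)^2$. Taking $\phi=1-z$ shows that $\tilde u_i=\frac R2[1-(1-z_i)^2]$ solves $(Q\tilde u)_i=p_i-\delta_{i1}$. Thus $\tilde u$ replaces $u$, and $0\le\tilde u_i\le R/2$. The $SU(2)_L$ and $SU(2)_R$ vectors contribute equally to $S$, which becomes $8\pi v^2\sum_i\tilde u_i/g_i^2$. As in Eq.~(\ref{sums}), $\sum_n\Delta_n^2/M_n^4\le\sum_i\tilde u_i^2/g_i^2\le\frac R2\sum_i\tilde u_i/g_i^2$. Summing over the $SU(2)_L$ triplets, we obtain
\begin{equation}
S_{\rm tree}\,(1-\kappa_V^2)\ \ge\ 8\pi v^4\sum_n\frac{\Delta_n^2}{M_n^4}\qquad\text{(Goldstone Higgs)}.
\label{pngb}
\end{equation}

\section{The $T$ and $S$ parameters at one loop}
\label{loop}

We return to Eq.~(\ref{lag}) with $N=2$ and compute the loops at leading order in $\tan\vartheta$, where $g_H=g_2$. We keep the first order in $x$, take $M_Z\ll m_h\ll M_\rho$, and subtract the SM result. This is the counterpart of the $SO(5)/SO(4)$ calculation of Ref.~\cite{CS}. Here we need a linear doublet, arbitrary $\beta$, and a result in terms of the pole mass.

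Let $G^a$ and $\chi^a$ be the Goldstone fields of $\Phi$ and $\Sigma$, and let $M$ be the tree level vector mass. Define $s=g_2v_0/2M$ and $c=\sqrt{1-s^2}$, so that $s^2=x$. The resonance absorbs $\eta=c\chi+sG$, while $\pi=cG-s\chi$ is left for the $W$ and $Z$. We use Euclidean momenta in $d$ dimensions and write
\begin{equation}
L=\ln\frac{M^2}{m_h^2},\qquad \ell=\ln\frac{\Lambda^2}{M^2},
\end{equation}
where $\Lambda$ is the $\overline{\rm MS}$ scale. Before subtraction, $\ell$ also contains the pole $2/(4-d)$.

We begin with $T$. In the Landau gauge, $\alpha T$ is the difference between the wave function corrections of $\pi^1$ and $\pi^3$ \cite{BBCCV}. The field $\chi$ has no hypercharge, so at our order $\alpha T=(1-x)(\delta Z_{G^1}-\delta Z_{G^3})$. With $P=M^2/(q^2+M^2)$, the transverse propagators are
\begin{equation}
\langle BB\rangle=\frac{g'^2}{q^2},\qquad \langle A^3B\rangle=xP\,\frac{g'^2}{q^2},\qquad \frac{v^2}4\langle AA\rangle=xP,
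\end{equation}
where $A\equiv A^{(2)}$. Three loops contain $g'$. In the first, $G^1$ turns into $G^2$ and $A^3+B$. In the second, $G^3$ turns into $h$ and $A^3-B$. In the third, $G^1$ turns into a charged resonance and $B$, through a vertex of strength $v/2$. Their $p^2$ terms give, in this order,
\begin{equation}
\delta Z_{G^1}-\delta Z_{G^3}=-g'^2\,\frac{d-1}{d}\int\!\frac{d^dq}{(2\pi)^d}
\left[\frac{1+2xP}{q^4}-\frac{1-2xP}{q^2(q^2+m_h^2)}+\frac{(3-d)\,xP}{q^4}\right].
\end{equation}
After multiplying by $1-x$, the coefficient of $x$ in the bracket is
\begin{equation}
\frac{(5-d)P-1}{q^4}+\frac{2P+1}{q^2(q^2+m_h^2)} .
\end{equation}
In units of $1/16\pi^2$ the two terms integrate to $-\ell-3$ and $3L+\ell+1$. Their sum is finite. For a general network the same diagrams apply, with $xP$ replaced by $\frac14v^2\sum_ng_{Hn}^2/(q^2+M_n^2)$. Therefore, independently of the $\beta_{ij}$,
\begin{equation}
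T=-\frac{9v^2}{64\pi\cos^2\theta_W}\sum_n\frac{g_{Hn}^2}{M_n^2}\left(\ln\frac{M_n^2}{m_h^2}-\frac23\right).
\label{T}
\end{equation}

For $S$ we treat $W$ and $B$ as external fields and shift $A\to A+g_2a$. We add the background gauge fixing term $\frac12(D_A\!\cdot a-M\eta)^2$, where $D_X=\partial+X\times$. Define
\begin{equation}
\delta=A-W,\qquad\zeta=A-B,\qquad V=\tfrac12(A+W),\qquad U=\tfrac12(A+B),
\end{equation}
with $B$ along the third isospin axis. The terms quadratic in the fluctuations are
\begin{align}
\mathcal L_2={}&\tfrac12(D_{A\mu}a_\nu)^2+F_{\mu\nu}\cdot(a_\mu\times a_\nu)+\tfrac12M^2(a^2+\eta^2)+\tfrac12m_h^2h^2+\tfrac12(D_V\chi)^2-\tfrac18(\delta\times\chi)^2\nonumber\\
&+\tfrac12\big(\partial h+\tfrac12\zeta\cdot G\big)^2+\tfrac12\big(D_UG-\tfrac12h\zeta\big)^2
+M\,a\cdot(c\,\delta\times\chi+s\,\zeta\times G+s\,h\zeta)\nonumber\\
&+\beta\,\frac sc\,h\,\delta\cdot(cMa-D_W\chi)+\tfrac18\beta\,(h^2+G^2)\,\delta^2 ,
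\end{align}
together with ghosts of mass $M$ coupled minimally to $A$.

Let $b_{12}$ be $16\pi^2$ times the scalar bubble with masses $m_1$ and $m_2$. The transverse current correlator of two scalars, including its seagull terms, is
\begin{equation}
E_{12}=t(m_1^2)+t(m_2^2)-2\int_0^1\!dz\;t\big(zm_1^2+(1-z)m_2^2+z(1-z)p^2\big),\qquad
t(m^2)=-m^2\Big(\ell+1-\ln\frac{m^2}{M^2}\Big).
\end{equation}
For transverse neutral backgrounds the one loop quadratic action is $\mathcal P/32\pi^2$, with
\begin{align}
\mathcal P={}&A^2\big[(d-2)E_{MM}-8p^2b_{MM}\big]+(c^2U+s^2V)^2E_{00}+(s^2U+c^2V)^2E_{MM}+2s^2c^2(U-V)^2E_{M0}\nonumber\\
&+\tfrac14\zeta^2\big(c^2E_{h0}+s^2E_{M0}\big)-\tfrac12c^2\,t(M^2)\,\delta^2
-2M^2\big[(c^2\delta+s^2\zeta)^2b_{MM}+s^2c^2(\zeta-\delta)^2b_{M0}\big]\nonumber\\
&-M^2s^2\zeta^2\,b_{M0}+\beta s^2\zeta\delta\,\big[\tfrac12E_{M0}-\tfrac12t(M^2)-2M^2b_{M0}\big].
\label{Pi}
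\end{align}
We have set $m_h=0$ in loops with a heavy line. The remaining $\beta$ terms are of higher order in $x$ or in $m_h^2/M^2$. At small $p^2$, dropping a constant of order $m_h^2$ in $E_{h0}$,
\begin{gather}
b_{MM}=\ell+O(p^2),\qquad b_{M0}=\ell+1-\frac{p^2}{2M^2},\qquad E_{MM}=\frac{p^2}3\,\ell,\nonumber\\
E_{M0}=\frac{M^2}2+\frac{p^2}3\Big(\ell+\frac56\Big),\qquad E_{h0}=\frac{p^2}3\Big(\ell+L+\frac56\Big).
\end{gather}

The classical solution is $A=(1-p^2/M^2)A_0$, with $A_0=c^2W+s^2B$. Its action is
\begin{equation}
\frac1{2g_2^2}\left[s^2c^2M^2(W-B)^2+p^2A_0^2\right].
\end{equation}
The first term fixes $v^2$, and the second gives $S=4\pi v^2/M^2$. We evaluate $\mathcal P$ on this solution and call $\sigma_S$ the coefficient of $2xp^2WB$ and $\sigma_v$ that of $xM^2(W-B)^2$. In units of $g_2^2/16\pi^2$, these are the relative corrections to $S$ and $v^2$. Table \ref{loops} lists the contributions, which add up to
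\begin{equation}
\sigma_S=\frac L4-\frac{17}2\ell-\frac{85}{24}-\frac{3\beta}4\Big(\ell+\frac56\Big),\qquad
\sigma_v=-3\ell-\frac{21}8 .
\end{equation}

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Loop & $\sigma_S$ & $\sigma_v$\\ \hline\hline
$aa$ and ghosts & $-22\ell/3-2/3$ & 0\\
$\eta\eta$ & $\ell/3$ & 0\\
$\pi\eta$ & $-(\ell+5/6)/6$ & $1/4$\\
$h\pi$ & $(\ell+L+5/6)/4$ & 0\\
$h\eta$ & $-(\ell+5/6)/12+1/8$ & $1/8$\\
$(\delta\times\chi)^2$ term & $-(\ell+1)/2$ & 0\\
$a\pi$ & $-1$ & $-2(\ell+1)$\\
$ah$ & $-\ell-3/2$ & $-(\ell+1)$\\
$\beta$ term & $-3\beta(\ell+5/6)/4$ & 0\\ \hline
\end{tabular}
\caption{Contributions of the terms in Eq.~(\ref{Pi}). The $\pi\pi$ loop equals its SM value, and the $a\eta$ loop starts at order $p^4$.}
\label{loops}
\end{table}

The pole mass $M_\rho$ follows from Eq.~(\ref{Pi}) with $W=B=0$, $x\to0$ and $p^2=-M^2$. At this point
\begin{equation}
b_{MM}=\ell+2-\frac{\pi}{\sqrt3},\qquad
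\frac{E_{MM}}{p^2}=\frac\ell3+\frac\pi{\sqrt3}-\frac{16}9,\qquad
{\rm Re}\,\frac{E_{00}}{p^2}={\rm Re}\,\frac{E_{h0}}{p^2}=\frac\ell3+\frac89 .
\end{equation}
The relative shift of $M^2$, in the same units, is then
\begin{equation}
\sigma_M=6b_{MM}-\Big(d-\frac74\Big)\frac{E_{MM}}{p^2}-{\rm Re}\,\frac{E_{00}}{2p^2}+\frac{\ell+1}2
=\frac{67}{12}\ell+\frac{301}{18}-\frac{11\sqrt3\,\pi}4 .
\end{equation}
Expressing $S$ through the physical $v$ and $M_\rho$ requires the combination $\sigma_S-\sigma_v+\sigma_M$. Keeping the exact dependence on $\vartheta$ in the tree level term, Eq.~(\ref{Stree}), we find
\begin{equation}
S=\frac{4\pi v^2}{M_\rho^2}\left\{1+\tan^2\vartheta+\frac{g_H^2}{16\pi^2}\Big(\frac L4+\sigma_0\Big)\right\},\qquad
\sigma_0=\frac{569}{36}-\frac{11\sqrt3\,\pi}4+\frac\ell{12}-\frac{3\beta}4\Big(\ell+\frac56\Big).
\label{S}
\end{equation}
The first two terms of $\sigma_0$ add up to $0.84$.

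The coefficients of $L$ in Eqs.~(\ref{T}) and (\ref{S}) agree with the general result of Ref.~\cite{BBRV} for $1-\kappa_V^2=3x$. The two terms in $\ell$ renormalize operators that are absent from Eq.~(\ref{lag}): a kinetic mixing between the sites, and a coupling of the Higgs current to $A-W$. Thus $\Lambda$ is the scale at which these operators vanish, and it is part of the definition of the model.

\section{Constraints from the electroweak precision data}
\label{data}

The two most sensitive observables are the $W$ mass and the effective mixing angle. With $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$, their shifts are \cite{PT,BPRS}
\begin{equation}
\frac{\delta M_W}{M_W}=-\frac{\alpha\,(S-2c_W^2T-w/2)}{4(c_W^2-s_W^2)},\qquad
\delta\sin^2\theta_{\rm eff}=\frac{\alpha\,(S-4s_W^2c_W^2T-s_W^2w)}{4(c_W^2-s_W^2)}.
\label{shifts}
\end{equation}
We take the inputs from Ref.~\cite{Gfitter}. The measured mass is $80.3625\pm0.0077$ GeV, an average that omits the CDF result, and the SM value is $80.3558\pm0.0061$ GeV. The angle is $0.23150\pm0.00016$ at lepton colliders and $0.23149\pm0.00021$ at hadron colliders, and the SM value is $0.231494\pm0.000056$.

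For $\alpha=1/128$ and $s_W^2=0.2315$, the two combinations of $S$, $T$ and $w$ in Eq.~(\ref{shifts}) equal $-0.023\pm0.034$ and $0.001\pm0.038$. The common parametric errors listed in Ref.~\cite{Gfitter} give them a correlation of $0.1$. Their weighted mean and its Gaussian CL$_s$ limit are
\begin{equation}
X\equiv S-1.18\,T-0.38\,w=-0.013\pm0.026,\qquad X<0.044\quad\text{(95\% C.L.)}.
\label{X}
\end{equation}
As a check, the full fit of Ref.~\cite{Gfitter}, $S=0.01\pm0.07$ and $T=0.02\pm0.05$ with correlation $0.94$, gives $-0.014\pm0.025$ at $w=0$.

SM running below the resonances reduces the predictions, so leaving it out would overstate the limits. We use the anomalous dimensions of Ref.~\cite{RG}, in units of $1/16\pi^2$. The contribution of a triplet to $S$ runs with $\gamma_S=6y_t^2+9g^2$. The coefficients $C_{H\Box}$ and $C_{HD}$, which control $\kappa_V$ and $T$, run with $\gamma_\Box=12y_t^2+24\lambda-4g^2$ and $\gamma_D=12y_t^2+12\lambda+\frac92g^2$, for a quartic term $\lambda(\Phi^\dagger\Phi)^2$. After removing the part of $C_{HD}$ that belongs to $S$, the mixings are
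\begin{equation}
\dot C_{HD}\supset6g'^2C_{H\Box}+24y_t^2\big(C^{(1)}_{Hq}-C_{Ht}\big),\qquad
\dot C^{(1)}_{Hq}-\dot C_{Ht}\supset\tfrac32y_t^2C_{H\Box}.
\end{equation}
The importance of such two step top quark effects was stressed in Ref.~\cite{Stefanek}. We solve these equations to second order in $\tau=L/32\pi^2$ and exponentiate the diagonal terms. Then $S$ and $T$ are multiplied by
\begin{equation}
r_S=e^{-\gamma_S\tau}=e^{-8.1\tau},\qquad
r_T=e^{-(\gamma_\Box+\gamma_D)\tau/2}\Big(1-\frac{3y_t^4}{g'^2}\tau\Big)=e^{-10.8\tau}(1-12.5\,\tau).
\end{equation}
The numbers use the couplings near $0.8$ TeV: $y_t^2=0.74$, $g^2=0.41$, $g'^2=0.131$ and $\lambda=0.10$. At $5$ TeV, $r_S=0.83$ and $r_T=0.55$. We apply $r_S$ to the whole of $S$, and we leave $w$ unreduced, which is conservative.

The logarithmic part of $S$ and the $T$ parameter then enter $X$ through
\begin{equation}
K(M)=\tfrac14r_SL+0.864\,r_T\big(L-\tfrac23\big).
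\end{equation}
This function grows slowly, with values $3.1$, $3.9$, $4.3$ and $4.7$ at $1$, $2$, $3$ and $5$ TeV. For a single triplet,
\begin{equation}
X=\frac{4\pi v^2}{M_\rho^2}\left[r_S+(r_S-0.38)\tan^2\vartheta+\frac{g_H^2}{16\pi^2}\big(K+r_S\sigma_0\big)\right].
\label{Xone}
\end{equation}
In the region allowed by Ref.~\cite{source}, with $\beta=2$ and $\Lambda=3$ TeV, the smallest value is $X=0.085$, reached at $M_\rho=3$ TeV and $\tan\vartheta=0.3$. This lies $3.7$ standard deviations above the data, so the whole region is excluded. The mass limits are given in Table \ref{limits}.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
$\tan\vartheta$ & 0.10 & 0.15 & 0.20 & 0.30\\
$g_H$ & 6.3 & 4.2 & 3.15 & 2.1\\ \hline\hline
$\beta=0$, $\Lambda=M_\rho$ & 6.2 & 5.0 & 4.5 & 4.2\\
$\beta=2$, $\Lambda=M_\rho$ & 5.8 & 4.8 & 4.4 & 4.1\\
$\beta=2$, $\Lambda=2M_\rho$ & 5.1 & 4.4 & 4.2 & 4.1\\ \hline
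\end{tabular}
\caption{Lower limits on $M_\rho$ in TeV for a single triplet, at 95\% C.L., from Eqs.~(\ref{X}) and (\ref{Xone}). We use $g=0.63$ at the resonance scale.}
\label{limits}
\end{table}

For $\beta=0$ the limits hardly depend on $\Lambda$, while for $\beta=2$ they decrease logarithmically with it. We have omitted the weak scale thresholds \cite{OR}, the SM corrections without a large logarithm, and two loop terms in $g_H$. The last matter most in the first column, where $g_H^2/16\pi^2=0.25$. A 10\% change in the predicted $X$ moves the limits by 5\%.

We now turn to an arbitrary network. We keep the tree level terms, Eq.~(\ref{T}) and the logarithm in $S$, and we evaluate $r_S$ and $K$ at $M_1$. This underestimates the logarithms of the heavier states. Equation (\ref{sums}) gives
\begin{equation}
\sum_n\frac{g_{Hn}^2}{M_n^2}=R-2\bar u+\sum_n\frac{g_{Fn}^2}{M_n^2}\ \ge\ R-2\bar u ,
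\end{equation}
and therefore
\begin{equation}
\frac{X+0.38\,w}{v^2}\ \ge\ \Big(\frac{4\pi r_S}{g^2}-\frac K{4\pi}\Big)\bar u+\frac K{4\pi}(R-\bar u).
\end{equation}
The data thus bound a positive sum of the two quantities whose product is bounded from below by Eq.~(\ref{rule}). The inequality between arithmetic and geometric means gives
\begin{equation}
X+0.38\,w\ \ge\ \mathcal C\,v^2\Big(\sum_n\frac{\Delta_n^2}{M_n^4}\Big)^{1/2},\qquad
\mathcal C=2\sqrt{K\Big(r_S-\frac{g^2K}{16\pi^2}\Big)} .
\label{all}
\end{equation}
The coefficient $\mathcal C$ equals $3.3$, $3.7$, $3.8$ and $3.9$ for $M_1=1$, $2$, $3$ and $5$ TeV.

Equation (\ref{all}) constrains every resonance in the spectrum. For the lightest one we can also eliminate $w$, because Eqs.~(\ref{complete}) and (\ref{Stree}) imply $w\le4\pi v^2\tan^2\vartheta/M_1^2$. For $\tan\vartheta\le0.3$ this leaves
\begin{equation}
X\ \ge\ \frac{v^2}{M_1^2}\big(\mathcal C\,|\Delta_1|-0.43\big).
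\end{equation}
The right side decreases with $M_1$. If $|\Delta_1|\ge2$, it still exceeds $0.044$ at $M_1=2.2\,|\Delta_1|^{1/2}$ TeV. Hence, for any number of triplets and any pattern of links,
\begin{equation}
\boxed{\;M_1\gtrsim2.2\,|g_{H1}-g_{F1}|^{1/2}\ \text{TeV}\;}\qquad(|\Delta_1|\ge2,\ \tan\vartheta\le0.3).
\label{bound}
\end{equation}

This is a leading order limit, valid for perturbative $g_i$ and for masses well above the weak scale. We have not computed the analogue of $\sigma_0$ for $N>2$, nor the running between different resonance masses. The limit scales as the fourth root of the normalization of $S_{\rm tree}$, so a 20\% correction there would change it by about 5\%.

Other states, such as top partners, may contribute to $T$. A weaker limit survives if $T$ is left free, provided that $w$ and the new loop effects in $S$ and in the Higgs rates are small. ATLAS finds $\kappa_V=1.002^{+0.027}_{-0.026}$ \cite{ATLASh}, that is, $1-\kappa_V^2=-0.004\pm0.052$. Together with $S=0.01\pm0.07$, this gives $S(1-\kappa_V^2)<0.0073$ at $\Delta\chi^2=3.84$. Running multiplies the predicted product by $r_Se^{-\gamma_\Box\tau}$, which exceeds $0.66$ below $5$ TeV. Equation (\ref{main}) then requires $M_n\gtrsim1.3\,|\Delta_n|^{1/2}$ TeV for each resonance. For a Goldstone Higgs, Eq.~(\ref{pngb}) raises the coefficient to $1.7$.

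\section{Comparison with LHC searches}
\label{LHC}

The Drell--Yan cross section of a triplet is proportional to $g_F^2$, and its width into dibosons is $g_H^2M/96\pi$ \cite{HVT}. In the single triplet model, going from the benchmark $\tan\vartheta\simeq0.22$ to $\tan\vartheta=0.1$ divides the rate by about five and raises the relative width from 3\% to 13\%. The direct limit there is consequently below the benchmark value of $4.8$ TeV \cite{CMS}, whereas Table \ref{limits} gives $5.1$ - $6.2$ TeV. For $\tan\vartheta\gtrsim0.2$ and SM decay modes only, the CMS limit remains the stronger one.

The gain is largest for a resonance that does not couple to fermions. CMS excludes only $1.2$ - $1.4$ TeV for $g_H=3$, and masses below $2.0$ TeV for $g_H=6$ \cite{CMS}. Such a state has no tree level $S$ parameter of its own. Knowing only that $S_{\rm tree}\ge0$, and neglecting $w$, one would have $X\ge Kg_H^2v^2/4\pi M^2$, and Eq.~(\ref{X}) would give $2.0$ and $4.3$ TeV for these two couplings. With the same data, Eq.~(\ref{bound}) gives $3.8$ and $5.4$ TeV. This last improvement comes entirely from Eq.~(\ref{main}), which forces the rest of the spectrum to supply a positive $S$.

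\section{Conclusions}
\label{concl}

We considered a composite Higgs doublet coupled to an arbitrary network of vector triplets. At tree level, the $S$ parameter and the deviation of the Higgs coupling cannot both be small in the presence of a light resonance that couples strongly to the Higgs. Equation (\ref{main}) makes this precise, and it is saturated for every admissible set of masses and couplings. An inequality of the same form holds for an $SO(5)/SO(4)$ Goldstone Higgs.

For one triplet, our one loop expressions for $T$ and $S$ exclude the region found in Ref.~\cite{source}. The lower limit on the mass rises from $2.1$ TeV to $4.1$ TeV at $\tan\vartheta=0.3$, and to more than $5$ TeV in our benchmarks at $\tan\vartheta=0.1$. Additional triplets relax it only mildly. With weak mixing, a lightest resonance with $|g_H-g_F|=3$ must lie above about $3.8$ TeV in any network, whatever its width.

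These results assume positive link terms, no kinetic mixing between sites, and light fermions confined to the elementary site. The limits in Table \ref{limits} and Eq.~(\ref{bound}) also assume that no other sector contributes to $S$ or $T$. A strongly coupled triplet found well below them would therefore require new ingredients beyond further vector triplets of this kind.

\end{document}
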